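\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}

\title[Monte Carlo on fast forward]{Monte Carlo on fast forward: the finite-time statistics of every logistic map are computable in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Monte Carlo estimate of the statistics of a logistic map $f_a(x)=ax(1-x)$ has a cost proportional to the time horizon $N$ and to the inverse square of the error. Rojas and Yampolsky showed that the limit $N\to\infty$ can be non-computable. We prove that at finite horizons the problem is tractable for every parameter. A single deterministic algorithm computes $n$ digits of the moments of the geometrically weighted time average with horizon $N$, in time polynomial in $n$ and $\log N$, uniformly in $a\in[3,4]$. In particular, these statistics are determined by polylogarithmically many digits of $a$. The cost of computing a physical measure is at most polynomial in the precision and in the logarithm of the time that the averages need to approach it.
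\end{abstract}

\maketitle

\section{Introduction}

To locate the $N$-th point of a chaotic orbit, one has to know the system to about $N$ digits. People who work with chaotic models therefore ask a different question: how often is the orbit found in a given region? They answer it by the Monte Carlo method of Ulam and von Neumann, which picks initial conditions at random, runs the system, and averages. Behind this practice is the belief that the climate of a system is easier to predict than its weather.

The natural test of this belief is the logistic family $f_a(x)=ax(1-x)$. For $a\le3$ every orbit converges to a fixed point, so we take $a\in[3,4]$. Let $\lambda$ be Lebesgue measure on $[0,1]$. A simulation of length $N$ samples the first of the two measures
\begin{equation}\label{averages}
\nu_{a,N}=\frac1N\sum_{t=0}^{N-1}(f_a^t)_*\lambda,\qquad
\mu_{a,N}=\frac1N\sum_{t=0}^{\infty}\Big(1-\frac1N\Big)^t(f_a^t)_*\lambda .
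\end{equation}
It samples the second if it is restarted with probability $1/N$ at each step. When $f_a$ has a physical measure, both converge to it as $N\to\infty$.

Rojas and Yampolsky \cite{RY20,RY25}, building on Hofbauer and Keller \cite{HK}, showed that this limit can be non-computable, even for a computable $a$. They asked what the computational complexity of the statistics is in the quadratic family, pointing out that what is computable in theory may not be so in practice. Every actual forecast has a finite horizon, and so the basic question is the cost of computing \eqref{averages}. Monte Carlo needs about $N4^n$ iterations to produce $n$ digits. We show that both factors can be reduced exponentially, with no assumption on the parameter:
\begin{enumerate}
\item the moments of $\mu_{a,N}$ can be computed to $n$ digits in time polynomial in $n$ and $\log N$, by one algorithm with one time bound for all $a$;
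\item these moments depend on only polynomially many (in $n$ and $\log N$) digits of $a$;
\item the measure $\nu_{a,N}$ can be computed within distance $\epsilon$ in time polynomial in $\log N$ and $1/\epsilon$.
\end{enumerate}
This covers stochastic maps, infinitely renormalizable maps, maps arbitrarily close to a bifurcation, maps without a physical measure, and the examples of \cite{RY25}. Thus the only possible obstacle to computing the limiting statistics is that the averages may converge slowly, and even this obstacle enters only through a logarithm. Section~\ref{conclusion} shows that (1) and (2) fail for quadratic maps of the plane.

Let us compare this with earlier work. For almost every $a$, Rojas and Yampolsky proved polynomial time bounds for the topological attractor \cite{RY19} and for the language of the kneading sequence \cite{RY26}. Those bounds depend on the parameter, and \cite{RY26} computes $N$ kneading symbols in time polynomial in $N$. Rigorous algorithms for invariant densities \cite{GN,Wo,KWW} treat maps which are expanding or have a prescribed expanding induced map. The exponentially convergent scheme of Wormell \cite{Wo} is the model for our last step. Noise also makes the statistics computable \cite{BGR}, but we add none. Long iterates have been accelerated near a fixed parabolic point by Braverman \cite{Br}, and for the Feigenbaum map by Dudko and Yampolsky \cite{DY}. We use the same principle of storing and composing long iterates. We know of no earlier polynomial bound for the statistics that holds throughout the family.

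The proof uses the cutting times of Hofbauer \cite{Ho} and the induced Markov map built from them in \cite{BKNS,Bru}. Up to time $N$ this map can have about $N$ branches. We show that those which matter come in polylogarithmically many blocks, each generated by one iterate of $f_a$. This gives a Markov model of polylogarithmic size with exponentially long branches, and the averages are found from a linear system.

\section{Preliminaries}

\subsection*{Computing with a real parameter}
We use the standard model of Computable Analysis \cite{BY}. An \emph{oracle} for $a$ answers a query $m$ with a dyadic rational within $2^{-m}$ of $a$, at a cost of $m$ steps. An algorithm must be correct for every oracle for $a$. Distances between probability measures on $[0,1]$ are taken in the Wasserstein metric
\[
W_1(\mu,\nu)=\sup\Big\{\int\varphi\,d\mu-\int\varphi\,d\nu:\ \varphi\text{ is $1$-Lipschitz}\Big\}.
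\]

\subsection*{Statement of the main result}
The second formula in \eqref{averages} makes sense for all real $N\ge1$.

\medskip
\noindent\textbf{Main Theorem.} \emph{There are an oracle Turing machine and a polynomial $P$ with the following property. Let $a\in[3,4]$. Given an oracle for $a$, integers $0\le j\le n$, and a rational $N\in[1,2^n]$ of bit length $\ell$, the machine outputs $\int x^j\,d\mu_{a,N}$ with an error less than $2^{-n}$, in at most $P(n+\ell)$ steps.}
\medskip

\begin{cor}\label{digits}
There is a polynomial $Q$ such that if $a,a'\in[3,4]$ and $|a-a'|\le2^{-Q(n)}$, then for all integers $1\le N\le2^n$ the first $n$ moments of $\mu_{a,N}$ and $\mu_{a',N}$ differ by at most $2^{1-n}$.
\end{cor}

\begin{cor}\label{cesaro}
The measure $\nu_{a,N}$ can be approximated within $\epsilon$ in the metric $W_1$ in time polynomial in $\log N$ and $1/\epsilon$, uniformly in $a\in[3,4]$.
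\end{cor}

\begin{cor}\label{physical}
Let $\mu_a$ be a physical measure of $f_a$. Given an integer $N$ for which the first $n$ moments of $\mu_{a,N}$ are within $2^{-n}$ of those of $\mu_a$, the latter can be computed within $2^{1-n}$ in time polynomial in $n$ and $\log N$. In particular, if $W_1(\mu_{a,N},\mu_a)=O(N^{-\gamma})$ for some $\gamma>0$, then the moments of $\mu_a$ are computable in polynomial time relative to $a$.
\end{cor}

A power rate is what one obtains for maps with an attracting cycle and, from the mixing theory of \cite{KN,Yo}, for Collet--Eckmann maps. Together these have full measure \cite{AM}. We neither use nor reprove these facts.

\section{Proof of the Main Theorem}

We use only Koebe's theorems, the Schwarz lemma, and standard facts on polynomial approximation.

\subsection{Setting the stage}
The substitution $x\mapsto a(x-\frac12)$ turns $f_a$ into
\[
f(x)=c-x^2\ \text{ on }[-\beta,\beta],\qquad \beta=a/2,\quad c=a(a-2)/4\in[\tfrac34,2].
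\]
The monomial becomes a polynomial $\varphi$ with $|\varphi|\le1$ and $|\varphi'|\le n$ on $[-\beta,\beta]$, and $|\varphi(z)|\le2^n$ for $|z|\le3$. Put $s=1-1/N$ and
\[
\Phi_t(x)=\sum_{i=1}^ts^i\varphi(f^i(x)),\qquad \Phi=\Phi_\infty .
\]
These functions are even, and $|\Phi|\le N$ on $[-\beta,\beta]$. It suffices to compute $\int_0^\beta\Phi$ with an error $O(4^{-n})$ for large $n$.

The letter $C$ denotes absolute constants. ``Polynomial'' means bounded by a polynomial in $n$ that does not depend on $a$ or on the other inputs. A positive quantity is \emph{moderate} if the absolute value of its logarithm is polynomial.

A \emph{branch} of time $t\ge1$ is a polynomial $H=\pm f^t$. We write $H(x)=h(x^2)$. Compositions of branches are branches, and
\begin{equation}\label{cocycle}
\Phi_{t+t'}=\Phi_t+s^t\,\Phi_{t'}\circ H .
\end{equation}
We say that $H$ \emph{covers} an open interval $M$ if the inverse of $h$ near $H(0)$ continues to a real diffeomorphism defined on $M$.

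All critical values of $f^t$ are real. Hence a real inverse branch of $H$ or of $h$, defined on $M$, extends univalently to $\mathbb C\setminus(\mathbb R\setminus M)$, and Koebe's theorems apply to it. By the Schwarz lemma it does not expand the hyperbolic metric of intervals, whose density on $(u,v)$ is $\frac1{x-u}+\frac1{v-x}$. The disc $|z|\le3$ contains its own preimage under $f$, so these inverse branches are bounded by $5$ there. By Cauchy's estimate,
\begin{equation}\label{cauchy}
\text{their derivative is at most $5/\kappa$ at points of $[-2,2]$ at distance $\ge\kappa$ from $\partial M$}
\end{equation}
for $\kappa\le1$.

Let $H$ be monotone on $[0,b]$. Its \emph{margin} there is the largest $\kappa\le1$ such that $H$ covers the $\kappa$-neighbourhood of $H([0,b])$. By \eqref{cauchy}, $|h'|\ge\kappa/5$ on $[0,b^2]$. We call $H$ \emph{tame} on $[0,b]$ if $b$ and the margin are moderate. In that case $|h'|$ is moderate on a neighbourhood of $[0,b^2]$ of moderate size, by Koebe. By \eqref{cauchy}, the iterates $f^i$ with $i\le t$ then have a common moderate Lipschitz bound near $[0,b]$.

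A \emph{table} for a tame branch is a piecewise polynomial approximation of $H$ and $\Phi_t$, as functions of $x^2\in[0,b^2]$.

\begin{lemma}\label{tables}
Consider a list of polynomially many uniformly tame branches. Suppose each is $\pm f$ or a composition $H''\circ H'$ of earlier ones, where $H'$ maps the interval of the composition into that of $H''$. Then tables with any prescribed polynomial number of correct digits can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $\kappa$ be a moderate lower bound for the margins. Cut $H([0,b])$ into $O(\log(2/\kappa))$ intervals, each shorter than a small constant times its distance to the ends of the $\kappa$-neighbourhood of $H([0,b])$. The pieces of the table are their preimages under $h$. By Koebe, on a disc around each piece of radius ten times its length, $h$ is univalent and all iterates up to time $t$ stay in $|z|\le3$. So $h$ and $\Phi_t$ are bounded by $4^n$ there, and interpolation at $D$ Chebyshev nodes has an error $O(4^n2^{-D})$.

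The values at the nodes come from the two earlier tables and \eqref{cocycle}, and the endpoints of the pieces are found by bisection. This multiplies the earlier errors by at most $D$ times a moderate factor. The list has polynomial length, so a polynomial $D$ and a polynomial working precision suffice.
\end{proof}

\subsection{Cutting times and blocks}
Put $G_0=f$, $S_0=1$, $\zeta_0=\sqrt c$ and $\zeta_{-1}=\infty$. Suppose that $G_k(x)=h_k(x^2)$ is a branch of time $S_k$, decreasing on $(0,\zeta_{k-1})$, with a zero $\zeta_k$ in that interval. Put $v_k=G_k(0)$. The sequence stops if $v_k\le\zeta_k$ or if $v_k$ equals some $\zeta_l$. Otherwise define $q(k)\le k$ by $\zeta_{q(k)}<v_k<\zeta_{q(k)-1}$, and set
\[
G_{k+1}=-G_{q(k)}\circ G_k,\qquad S_{k+1}=S_k+S_{q(k)},\qquad G_k(\zeta_{k+1})=\zeta_{q(k)} .
\]
Then $G_{k+1}$ maps $(0,\zeta_k)$ decreasingly onto $(-v_{q(k)},v_{k+1})$, so the induction continues. The $S_k$ are the cutting times, and the $\zeta_k$ are the closest precritical points. Let $\alpha_k$ be the fixed point of $G_k$ in $(0,\zeta_k)$. Since $G_k(\zeta_{k+1})\ge\zeta_k$, we have $\alpha_k>\zeta_{k+1}$.

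The \emph{induced map} $F$ equals $G_k$ on $A_k=(\zeta_{k+1},\zeta_k)$ and $-f$ on $A_{-1}=(\zeta_0,\beta)$. Thus $F(A_k)=(0,\zeta_{q(k)})$ and $F(A_{-1})=(0,\beta)$.

Let $k_0$ be the first index with $v_{k_0}\le\zeta_0$. We call the indices $k\le k_0$ \emph{initial}. For them $G_k=(-f)^k\circ f$, and $G_k$ covers $(0,\infty)$. Also $|h_k'|\ge(2\zeta_0)^k\ge3^{k/2}$ on $[0,\zeta_k^2]$, so that $k\le C\log(2/\zeta_k)$. The other indices come in blocks.

\begin{lemma}\label{blocks}
Suppose that $v_k\in A_l$ with $0\le l<k$, and that $G_k$ covers $(0,\zeta_l)$. Put
\[
g=G_l\circ G_k,\qquad p=S_k+S_l,\qquad w=g(0)=F(v_k),\qquad d=k+1-q(l).
\]
Then $g$ is increasing on $(0,\zeta_k)$, $g(\zeta_k)=v_l$, and $g$ covers $(0,v_l)$. For $m=k+1,k+2,\dots$, as long as $\zeta_{m-d}>w$, we have
\begin{equation}\label{shift}
G_m=G_{m-d}\circ g,\qquad g(\zeta_m)=\zeta_{m-d},\qquad G_m\text{ covers }(0,v_{m-d}).
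\end{equation}
These indices form the \emph{block} of $g$. For all of them but the last, $q(m)=q(m-d)$. If $m$ is the last, then $v_m=F(w)<\zeta_{q(m-d)}$, unless $w=\zeta_{m-d+1}$. So either the sequence stops at $m$, or the lemma applies again at $m$.
\end{lemma}

\begin{proof}
The branch $G_k$ maps $(0,\zeta_k)$ into $(0,\zeta_l)$, which $G_l$ maps decreasingly onto $(0,v_l)$. This gives the claims about $g$. As $q(k)=l+1$, we have $G_{k+1}=-G_{l+1}\circ G_k=G_{q(l)}\circ g$ and $g(\zeta_{k+1})=\zeta_{q(l)}>w$.

Suppose the first two claims of \eqref{shift} hold for $m$, and put $j=m-d$. The third follows from $\zeta_j\le\zeta_{q(l)}<v_l$. If $w<\zeta_{j+1}$, then $v_m=G_j(w)$ lies between $\zeta_{q(j)}$ and $v_j$. Hence $q(m)=q(j)$ and $G_{m+1}=G_{j+1}\circ g$. If $w>\zeta_{j+1}$, then $w\in A_j$ and $v_m=F(w)<\zeta_{q(j)}<v_j$.
\end{proof}

Within a block we use the notation
\[
x_i=g^i(0),\qquad \Delta_i=x_i^2-x_{i-1}^2,\qquad b_0=\zeta_{q(l)},\qquad b_L=g^{-L}(b_0)=\zeta_{k+1+(L-1)d}.
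\]
Each index of the block is uniquely $m=j+Ld$ with $q(l)\le j\le k$ and $L=L(m)\ge1$. Then $G_m=G_j\circ g^L$.

\subsection{Estimates that hold for every parameter}
The first estimate is a real a priori bound of the kind familiar from \cite{Ma}.

\begin{lemma}\label{real}
If $v_k>\zeta_k$, then $v_k\ge\frac65\alpha_k$.
\end{lemma}

\begin{proof}
Drop the index $k$, and suppose that $G$ covers $(0,V)$. The inverse of $h$ maps $(0,V)$ into $(-\infty,\zeta^2)$, and maps $[\alpha,v]$ onto $[0,\alpha^2]$. Comparing hyperbolic lengths gives
\[
\frac{\zeta^2}{\zeta^2-\alpha^2}\le\frac v\alpha\cdot\frac{V-\alpha}{V-v}.
\]
For an initial index $V=\infty$. As $\zeta<v$, the ratio $r=v/\alpha$ satisfies $r^2/(r^2-1)\le r$, so $r>1.6$.

Now let $k$ be the least counterexample. It lies in a block, and we take $V=v_j$ with $j=k-d$. Write $\zeta=(1+\sigma)\alpha$, $v=(1+\tau)\alpha$ and $V-v=e\alpha$, so that $0<\sigma<\tau<\frac15$. The inequality gives $e/(e+\tau)\le2\sigma(1+\tau)\le2.4\sigma$, whence $e<\sigma$. Since $\alpha_j>\zeta_{j+1}\ge\zeta$, we get
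\[
v_j/\alpha_j<(1+\tau+\sigma)/(1+\sigma)<1+\tau .
\]
So $j$ is a smaller counterexample.
\end{proof}

Next we show that an increasing branch slows down at most polynomially, unless it traps the critical orbit.

\begin{lemma}\label{funnel}
Let $g$ be a branch, and define $x_i$ and $\Delta_i$ as above. Suppose that $g$ is increasing on $[0,x_{L-1}]$, that $x_1\ge\kappa$, and that $g$ covers the $\kappa$-neighbourhood of $[x_1,x_L]$, where $0<\kappa\le1$. Then the following holds with $K=C\kappa^{-C}$.
\begin{itemize}
\item[(a)] $\Delta_1\ge1/K$, and $\Delta_{i+1}\ge\Delta_i/K$ for $i<L$.
\item[(b)] If $\Delta_L\le(12KL)^{-3}$, put $\omega^2=x_L^2+12KL\Delta_L$. Then $g$ is increasing on $[0,\omega]$, $g(\omega)^2\le\omega^2-\Delta_L$, and $\Delta_i$ decreases for $i\ge L$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $g(x)=h(x^2)$ and $\hat g=h^2$. The points $\xi_i=x_i^2$ form an orbit of $\hat g$. By \eqref{cauchy}, $\hat g'\ge2\kappa^2/5$ on $[0,\xi_{L-1}]$, which gives (a).

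If $\hat g'(\xi)\le1$ at a point of this interval, then $h'(\xi)\le1/(2\kappa)$. By the one-quarter theorem, $h$ is univalent with $|h-h(\xi)|<\kappa/2$ on the disc of radius $\kappa^2/4$ around $\xi$. Hence $\hat g'>0$ and $|\hat g''|\le K$ within distance $1/K$ of $\xi$.

Call $i<L$ \emph{fast} if $\Delta_i\le1/(64K)$ and $\Delta_{i+1}<(1-4\sqrt{K\Delta_i})\Delta_i$. If $i$ is not fast, then $\Delta_{i+1}^{-1/2}\le\max(8K,\Delta_i^{-1/2}+4\sqrt K)$. Therefore $\Delta_i\ge(12Ki)^{-2}$ up to and including the first fast index. In case (b) such an index $i$ must exist.

By the mean value theorem, $\hat g'<1-4\sqrt{K\Delta_i}$ at some point of $[\xi_{i-1},\xi_i]$. Put $\xi^*=\xi_i+\sqrt{\Delta_i/K}$. On $[\xi_i,\xi^*]$ we get
\[
0<\hat g'\le1-2\sqrt{K\Delta_i}\le1-1/(6KL).
\]
It follows that $\hat g(\xi^*)\le\xi^*-\Delta_i$, so the orbit stays in $[\xi_i,\xi^*-\Delta_i]$. As $12KL\Delta_L\le\Delta_i$, we have $\omega^2\le\xi^*$. Finally, $\hat g(\omega^2)\le\xi_L+\Delta_L+12KL\Delta_L-2\Delta_L$.
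\end{proof}

In case (b) all iterates of $g$ are diffeomorphisms on $(0,\omega)$. So no iterate of $f$ vanishes there, and every $\zeta_m$ is at least $\omega$.

\begin{lemma}\label{margins}
Let $\delta,\kappa\in(0,1)$. Suppose that $\zeta_{m-1}\ge\delta$, and that $\Delta_{L(m')}\ge\kappa$ for every non-initial index $m'\le m$, in its own block. Then the margin of $G_m$ on $[0,\zeta_m]$ is at least $\delta(\kappa/5)^{\log_2S_m}$. If $m$ is not initial, so is $v_{m-d}-v_m$.
\end{lemma}

\begin{proof}
On the left, $G_m$ covers everything down to $-v_{q(m-1)}<-\delta$. This settles the initial indices. For $m=j+Ld$ in a block, let $\kappa_j$ be the margin of $G_j$. On the right, $G_m$ covers everything up to $v_{m-d}$, and
\[
v_{m-d}-v_m=G_j(x_{L-1})-G_j(x_L)\ge\Delta_L\kappa_j/5 .
\]
Since $S_m=S_j+Lp>2S_j$, the claim follows by induction.
\end{proof}

\begin{lemma}\label{few}
Suppose that a block ends at $m$ with $v_m=F(w)$. Suppose also that Lemma~\ref{margins} applies with moderate $\delta$, $\kappa$ and $S_m$, and that $\zeta_m\ge\delta$. Then the number of blocks up to $m$ is polynomial.
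\end{lemma}

\begin{proof}
Let $u_0=v_{k_0}$ and $u_{r+1}=F(u_r)$, with $u_r\in A_{l_r}$. Each block accounts for two steps of this orbit, so $v_m=u_R$, where $R$ is twice the number of blocks. Put $V_0=\infty$ and $V_{r+1}=v_{l_r}$. Then $\zeta_{l_r}<V_r$. Let
\[
\sigma_r=\frac1{u_r}+\frac1{V_r-u_r},\qquad e_r=|F'(u_r)|\,\frac{\sigma_{r+1}}{\sigma_r}.
\]
The map $h_{l_r}$ expands the hyperbolic metrics of $(0,\zeta_{l_r}^2)$ and $(0,V_{r+1})$. Dropping the indices, this gives
\[
e_r\ge\frac{2\zeta}{\zeta+u}\cdot\frac{1-u/V}{1-u/\zeta}.
\]
Both factors are at least $1$. If $u\le\frac{11}{12}V$, then $e_r\ge\frac{48}{47}$: use the first factor when $u\le\frac{23}{24}\zeta$, and the second otherwise. On the other hand,
\[
\prod_{r<R}e_r=\frac{|h_m'(0)|\,\sigma_R}{|h_{k_0}'(0)|\,\sigma_0}
\]
is moderate by Lemma~\ref{margins}. So only polynomially many $r$ have $u_r\le\frac{11}{12}V_r$.

For any other $r$, Lemma~\ref{real} gives $u_r>1.1\,\alpha_{l_{r-1}}$. As $G_{l_{r-1}}$ is decreasing, $u_{r-1}<\alpha_{l_{r-1}}$, and so $u_r>1.1\,u_{r-1}$. Since $\delta\le u_r\le2$ for $r<R$, at most $C\log(2/\delta)$ such indices can be consecutive.
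\end{proof}

The last estimate says that very deep levels are rarely visited, unless they form a trap. From now on
\[
T=4^n,\qquad\theta=2^{-10n},\qquad\delta=\theta^{6n+7}.
\]

\begin{lemma}\label{depth}
Suppose that $S_m\le2T$ and $\zeta_m\le2\delta$. Then one of the following holds.
\begin{itemize}
\item[(i)] The points of $(0,\beta)$ whose $F$-orbit enters $(0,\zeta_m)$ within $T$ iterates of $f$ have measure at most $CT\sqrt\theta$.
\item[(ii)] $G_m$ maps $[0,\zeta_m]$ into itself, and all its images under iterates of $f$ have length at most $C\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a piece of an $F$-orbit whose last two steps are made from $A_{k'}$ and $A_k$. By induction on its length, the inverse branch along it extends over $(0,v_k)$. On the left it extends to $-v_{q(k-1)}$ if $k>q(k')$, and to $-v_{k'+1}$ if $k=q(k')$. (Steps from $A_{-1}$ occur only at the start, and their inverses extend over $(-c,\infty)$. If $A_k$ is the first interval with $k\ge0$, the left end is $-v_{q(k-1)}$, or $-\infty$ when $k=0$.)

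Let $R\le c$ and $r\le R/2$. Inverse branches of $f^t$ on $(-R,R)$ have disjoint images in $[-3,3]$. By Koebe and summation over $t\le T$, we obtain:
\begin{itemize}
\item[($*$)] the points whose $F$-orbit enters $(0,r)$ within $T$ iterates of $f$, along an inverse branch defined on $(-R,R)$, have measure at most $CTr/R$.
\end{itemize}
The inverse branch is defined on $(-R,R)$ whenever, for some $M$, the orbit has visited only intervals $A_i$ with $i<M$, and $v_i\ge R$ for all $i\le M$.

Given $j<m$, let $M\le m$ be the largest index such that $v_i\ge\zeta_j$ for all $i\le M$. Then $M\ge j$. Put $j'=\min(M+2,m)$. If $j'=M+2$, then $q(M+1)>j$, and so $S_{j'}>2S_j$. Starting from $j=0$ and repeating $j\mapsto j'$, we therefore reach $m$ in at most $2n+2$ rounds. In each round $\zeta_{j'}/\zeta_j$ is the product of $\zeta_M/\zeta_j$ and at most two ratios $\zeta_{k+1}/\zeta_k$. By the choice of $\delta$, one of all these ratios is at most $\theta$.

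If $\zeta_M\le\theta\zeta_j$, then ($*$) with $r=\zeta_M$ and $R=\zeta_j/2$ gives (i).

Suppose that $\zeta_{k+1}\le\theta\zeta_k$. By \eqref{shift}, $G_{k+1}$ covers $(-\zeta_k,\zeta_k)$. If $v_{k+1}\le\zeta_{k+1}$, then $k+1=m$. The inverse branches of the iterates $f^i$, $i<S_m$, that occur in $G_m$ are defined on $(-\zeta_k,\zeta_k)$, so Cauchy's estimate gives (ii).

So let $v_{k+1}>\zeta_{k+1}$. Take $R=\zeta_k/2$ and $r=C_0\sqrt\theta\,\zeta_k$, with a large constant $C_0$. Before entering $(0,r)$, an orbit visits only intervals $A_i$ with $i\le k$, and $v_i>R$ for these $i$. Thus ($*$) applies to all first entries, except possibly when $v_{k+1}<R$ and the last two steps are made from $A_k$ and $A_{q(k)}$. The point of entry would then be $|G_{k+1}(x)|$ with $x\in[r,\zeta_k)$. But the inverse of $h_{k+1}$ has bounded distortion on $[-R,R]$, and its mean slope on $[0,v_{k+1}]$ is $\zeta_{k+1}^2/v_{k+1}<\zeta_{k+1}$. So it maps $[-R,R]$ to an interval which contains $0$ and has length at most $C\theta\zeta_k^2<r^2$. Hence $|G_{k+1}(x)|>R$, and the exception does not occur. Again (i) holds.
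\end{proof}

\subsection{Constructing the finite model}

\subsubsection{The search}
We will choose moderate thresholds $\eta\gg\eta'\gg\eta''$. Comparisons with $\delta$ and with these thresholds are made up to a factor of two, which affects none of the estimates. The search starts with a \emph{free step} at $k=0$.

In a free step at $k$, we locate $v_k$ among $\zeta_0,\dots,\zeta_k$. If $v_k>\zeta_0+\eta$, we pass to the index $m=k+1$. There we stop if (S1) or (S2) below holds, and make another free step if not.

Otherwise we define $l\le k$ as follows. If $|v_k-\zeta_l|\le\eta$ for some $l\le k$, we have a \emph{tie}. If there is no tie, $l$ is given by $v_k\in A_l$, or $l=k$ when $v_k<\zeta_k$. In all these cases we put $g=G_l\circ G_k$, of time $p$, and
\[
b_0=\zeta_{q(l)},\ \ b_1=G_k^{-1}(\zeta_{l+1})\quad\text{if }l<k;\qquad\qquad b_0=b_1=\alpha_k\quad\text{if }l=k.
\]
Then $g$ is increasing on $[0,b_1]$ and $g(b_1)=b_0$. We define $w$, $x_i$, $\Delta_i$ and $b_L$ as before. There are four reasons to stop:
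\begin{itemize}
\item[(S1)] $S_m\ge T$;
\item[(S2)] $\zeta_m<\delta$;
\item[(S3)] $\zeta_m=b_L$ and $\Delta_L\le\eta''$;
\item[(S4)] a tie.
\end{itemize}
In case of a tie we stop at once. If $l<k$, we go to the first index $m$ of the block at which one of (S1)--(S3) holds or $\zeta_{m+1-d}\le w+\eta'$. We stop there if one of (S1)--(S3) holds, and otherwise make a free step at $m$. If $l=k$, we stop at the first $L$ with $Lp\ge T$ or $\Delta_L\le\eta''$, and refer to these cases as (S1) and (S3).

\begin{lemma}\label{search}
The thresholds can be chosen so that the search makes polynomially many free steps, and all the branches $G_m$ on $[0,\zeta_m]$ and $g^L$ on $[0,b_L]$ up to the stop are tame. The search can be carried out in polynomial time.
\end{lemma}

\begin{proof}
Consider first a block which is followed by a free step at $m$. Then $w\ge\zeta_m-\eta'\ge\delta/2$. We claim that $\Delta_L\ge(\delta/T)^C$ throughout the block. By Lemma~\ref{real}, $g$ covers $(0,v_l)$ with
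\[
v_l\ge1.2\,\alpha_l>1.2\,\zeta_{l+1}\ge1.2\,\zeta_k .
\]
Also $x_{L-1}<\zeta_k$, so the claim is clear if $x_L\ge1.1\,\zeta_k$. Otherwise Lemma~\ref{funnel} applies with $\kappa=\delta/10$. If $\Delta_L\le(12KL)^{-3}$, then $\zeta_{m+1-d}\ge\omega\ge x_2$, and $x_2^2-w^2\ge K^{-2}$. This contradicts $\zeta_{m+1-d}\le w+\eta'$ once $\eta'\le\delta^C$, and the claim follows.

By Lemma~\ref{margins}, at a free step all the branches $G_j$, $j\le k$, have margin at least $1/\Lambda$. Here $\Lambda\ge1/\delta$ is moderate and \emph{does not depend on the thresholds}. Their derivatives are at most $\Lambda^C$, so the points $\zeta_j$ are $\Lambda^{-C}$-separated, and $\alpha_k\ge\Lambda^{-C}$. As $G_k([0,b_1])$ stays at distance $\Lambda^{-C}$ from $0$, the composition $g$ has margin at least $\Lambda^{-C}$ on $[0,b_1]$, and $|h'|\le\Lambda^C$ for $g(x)=h(x^2)$. In a tie, also $b_1\ge\Lambda^{-C}$. Now choose
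\[
\omega_0=\theta\Lambda^{-C_1},\qquad\eta=\omega_0^2,\qquad\eta'=\eta\Lambda^{-C_1},
\]
with $C_1$ large compared with the constants above.

A block may be left early, with $w\le\zeta_{m+1-d}\le w+\eta'$. In that case $v_m=G_{m-d}(w)$ is within $\Lambda^C\eta'$ of $\zeta_{q(m-d)}$, so the next free step is a tie. Hence all blocks but the last are those of Lemma~\ref{blocks}. By Lemma~\ref{few} and the bound on initial indices, there are polynomially many free steps.

It remains to consider the last $g$ when there is no tie. Then $w\ge\eta\Lambda^{-C}$, so Lemma~\ref{funnel} applies with a moderate $K$ which does not depend on $\eta''$. Take $\eta''\le\frac12(12KT)^{-3}$. All the $\Delta_L$ up to the stop are at least $\eta''/K$. The last $\zeta_m$ is moderate, because $G_k(0)-G_k(\zeta_m)\ge\eta$ if $m=k+1$, and $g(\zeta_m)-g(0)\ge\eta'$ otherwise. So the $G_m$ are tame by Lemma~\ref{margins}. For any $g$ that is not a tie, $g^L$ maps $[0,b_L]$ onto $[x_L,b_0]$. It covers $(x_{L-1},v_l)$ if $l<k$, and $(x_{L-1},G_k(x_{L-1}))$ if $l=k$. So it is tame too.

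We turn to the running time. The numbers $S_m$ and $q(m)$ are computed from the list of blocks. Tables for $g^L$ are obtained by repeated squaring. A table for $G_m$ is obtained from
\[
G_m=G_{m-2^ed}\circ g^{2^e},
\]
where $e$ is the largest integer with $\zeta_m\le b_{2^e}$. Each use of this formula lowers $e$ or leaves the block, so polynomially many compositions suffice. We can therefore evaluate any $\zeta_j$, and locate $v_k$ by bisection on $j$.

Inside a block, each of the conditions $S_m\ge T$, $\zeta_m<\delta$, $\Delta_{L(m)}\le\eta''$ and $\zeta_{m+1-d}\le w+\eta'$ persists once it holds. For the third, this is Lemma~\ref{funnel}(b). So the first $m$ at which one of them holds is found by doubling followed by bisection. The same goes for $L$ when $l=k$. To test an index ahead we only need $\zeta_m=g^{-L}(\zeta_{m-Ld})$ and $x_{L+L'}=g^L(x_{L'})$, which are read from existing tables. If the preimage does not exist, or is too close to $0$ to resolve, the index lies beyond the stop. New tables are built only up to the stop, so Lemma~\ref{tables} applies to all of them.
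\end{proof}

\subsubsection{The exit interval}
We now define a final branch $H$, of time $t$, an interval $E=(0,y)$, and a point $x_*$.

In cases (S1) and (S2), let $H=G_m$ and $y=\zeta_m$. If $l=k$, let $H=g^L$ and $y=\alpha_k$ instead. Put $x_*=0$.

In case (S3), let $H=g^L$, take $\omega$ from Lemma~\ref{funnel}, and put $\Omega=[x_L,\omega]$ and $x_*=x_L$. In case (S4), let $L=1$, $H=g$, $\omega=\omega_0$, $\Omega=[-\omega,\omega]$ and $x_*=0$. In this case $|g|\le\Lambda^C(\eta+\omega^2)\le\omega/2$ on $\Omega$.

In both (S3) and (S4), $g(\Omega)\subset\Omega$ and $\omega-g(\omega)$ is moderate. If $\omega<b_0$, let $y=H^{-1}(\omega)$. Then $y-\omega$ and $b_L-y$ are moderate. Otherwise let $y=b_L$. This can happen only if $l=k$, and the two cases can be told apart because $|\omega-\alpha_k|$ is moderate. Either way, $H(E)\subset\Omega$.

On $E$ we will replace $\Phi$ by the tabulated function
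\[
W=\Phi_t+\frac{s^t}{1-s^t}\,\Phi_t(x_*),\qquad|W|\le2N .
\]

\begin{lemma}\label{exit}
For a sufficiently small moderate $\eta''$, either $|\Phi-W|=O(4^{-n})$ on $E$, or we are in case {\rm(S2)} and Lemma~\ref{depth}{\rm(i)} holds.
\end{lemma}

\begin{proof}
In case (S1), $|\Phi-W|\le2Ns^T$. In cases (S3) and (S4), the iterates $f^i$, $i\le p$, have a Lipschitz bound $\Lambda^C$ on $\Omega$, and $g(\Omega)\subset\Omega$. So all images of $\Omega$ have length at most $C\theta$. This follows from the choice of $\omega_0$ in case (S4), and from $|\Omega|\le12KT\eta''/w$ in case (S3). In case (S2) with Lemma~\ref{depth}(ii), the same holds for $\Omega=[0,\zeta_m]$.

Thus $\Phi$ varies by at most $CNn\theta$ on $\Omega$. Now apply $\Phi=\Phi_t+s^t\Phi\circ H$, first at $x_*$ and then on $E$. This gives $|\Phi-W|\le CN^2n\theta$.
\end{proof}

\subsubsection{The Markov partition}
Up to endpoints, $(y,\beta)$ is tiled by the following intervals, each equipped with a branch:
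\begin{itemize}
\item[(P1)] $(\zeta_0,\beta)$, with $-f$.
\item[(P2)] For each free step, $(b_1,\zeta_k)$ with $G_k$. Here $b_1$ means $\zeta_{k+1}$ if $v_k>\zeta_0+\eta$. The image is $(0,\zeta_j)$ for some $j\le k$, or $(0,\alpha_k)$.
\item[(P3)] For each block, the intervals $(b_{2^{e+1}},b_{2^e})$ with $g^{2^e}$. The last one is cut off at the last $\zeta_m$ reached. The image lies in $(b_{2^e},b_0)$.
\item[(P4)] In cases (S3) and (S4), $(y,b_L)$ with $H$, if it is non-empty. The image is $(\omega,b_0)$.
\end{itemize}
Mark the endpoints of these intervals and of their images, except $0$ and $\omega$. Whenever a mark lies inside one of the intervals, mark its image too. Such a mark is a point $\zeta_j$ in an interval (P3), and its image is a point $\zeta_{j'}$ lying to the right of that interval. So there are polynomially many marks. They are moderately separated, since $G_j$ is tame and maps $A_j$ onto $(0,\zeta_{q(j)})$, and similarly for the last interval (P2).

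The marks cut $(y,\beta)$ into \emph{cells}. A cell $J$ inherits a branch $H_J$, of time $t_J$. Up to endpoints, $H_J(J)$ is a union of cells and of a part of $E$. A \emph{path} is a sequence of cells $J_0,\dots,J_r$ with $J_{i+1}\subset H_{J_i}(J_i)$. It determines an inverse branch $\psi\colon J_r\to J_0$ of some $\pm f^\tau$, where $\tau=t_{J_0}+\dots+t_{J_{r-1}}$.

\begin{lemma}\label{room}
There is a moderate $\kappa$ such that the inverse branch of every path extends to the $\kappa$-neighbourhood of its last cell.
\end{lemma}

\begin{proof}
Each $H_J$ is a diffeomorphism with moderate derivative on a moderate neighbourhood of $J$. Let $z$ be an endpoint of $J_r$. If $z$ is not an endpoint of the image of $J_{r-1}$, then $\psi$ extends beyond $z$ by a moderate amount, because the marks, $0$ and $\omega$ are moderately separated. Otherwise $z$ is the image of an endpoint $z'$ of $J_{r-1}$. The extension beyond $z$ is then at least that beyond $z'$ for the shorter path (capped at a moderate size), divided by a moderate factor.

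If $z$ is precritical, the marks $z,z',\dots$ obtained in this way have increasing order, so they are distinct. Hence only polynomially many factors are lost. The point $y$ is not an endpoint of an image unless it is precritical or equals $\alpha_k$. It remains to treat the periodic marks.

A path ending in $(\zeta_0,\beta)$ has never left this cell, and $\psi$ extends over $(0,\infty)$.

Suppose that the search ended with $l=k$, and write $\alpha=\alpha_k$. The cell $(\alpha,\zeta_k)$ is entered only by branches whose image contains $(0,\zeta_k)$. Suppose that $(y,\alpha)$ is non-empty, and put $y'=G_k^{-1}(y)$. Then $y'-\alpha$ is moderate, and $y'<\min(\zeta_k,v_k)$. When a path first enters $(y,\alpha)$, its inverse branch therefore extends over $(\alpha,y')$. After that the path only repeats the branch $H$. Since $G_k(H(y'))=H(y)=\omega<y$, we have $H(y')>y'$, so the extension over $(\alpha,y')$ persists.
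\end{proof}

\subsection{Proof of the main result}
Let $X$ be the union of the cells. For a function $u$ on $X$, define
\[
\cL u=\sum_Js^{t_J}\,(u\circ H_J^{-1})\,|(H_J^{-1})'|\,\mathbf 1_{H_J(J)\cap X},\qquad\rho=\sum_{r\ge0}\cL^r1 .
\]
The norm of $\cL$ on $L^1(X)$ is at most $s$, so $\|(1-\cL)^{-1}\|_{L^1}\le N$. Iterating \eqref{cocycle} along the model gives
\begin{equation}\label{formula}
\int_0^\beta\Phi=\int_E\Phi+\sum_J\int_J\rho\cdot\big(\Phi_{t_J}+s^{t_J}(\mathbf 1_E\Phi)\circ H_J\big).
\end{equation}

\emph{Replacing $\Phi$ by $W$.} The terms of \eqref{formula} which involve $\Phi|_E$ count each initial point at most once, with weight $s^\tau$, where $\tau$ is the time at which it enters $E$. In the first case of Lemma~\ref{exit}, replacing $\Phi$ by $W$ therefore costs $O(4^{-n})$.

In the second case, the steps (P1) and (P2) are steps of $F$. The steps (P3) never enter $E$, and they satisfy $F\circ g^{2^e}=F$ by \eqref{shift}. So an entry of the model into $E$ is an entry of the $F$-orbit at the same time. The cost is at most $CN(T\sqrt\theta+s^T)=O(4^{-n})$.

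It remains to compute $\rho$ in $L^1$ with an error $O(8^{-n})$, and then to integrate.

\emph{Approximating $\rho$.} On a cell, $\rho$ is the sum of the positive functions $s^\tau|\psi'|$ over all paths ending there. Cut each cell into polynomially many intervals $Y$ of moderate length, each shorter than a small constant times its distance to the ends of the $\kappa$-neighbourhood from Lemma~\ref{room}. By Koebe, each $|\psi'|$ extends holomorphically to the disc of radius $10|Y|$ around $Y$, where it is bounded by $C|Y|^{-1}\int_Y|\psi'|$. Summing over paths, $\rho$ extends to this disc and is bounded by $CN/|Y|$.

Let $\mathcal P_D$ be the space of functions which are polynomials of degree $D$ on each $Y$. It contains a uniform approximation of $\rho$ whose error is a moderate multiple of $2^{-D}$. The norm of $\cL$ on $L^\infty$ has a moderate bound. So the minimum of $\|(1-\cL)u-1\|_{L^2}$ over $u\in\mathcal P_D$ is also at most a moderate multiple of $2^{-D}$. Since
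\[
\|u-\rho\|_{L^1}\le N\,\|(1-\cL)u-1\|_{L^1},
\]
the minimizer is accurate enough for a polynomial $D$.

\emph{Solving and integrating.} This is a least squares problem of polynomial dimension. Its condition number in the Legendre basis is moderate. Indeed, $\|(1-\cL)u\|_{L^2}\ge\|u\|_{L^1}/(2N)$, and the $L^1$ and $L^2$ norms on $\mathcal P_D$ agree up to a moderate factor.

The coefficients of this problem, and the terms of \eqref{formula} with $u$ and $W$ in place of $\rho$ and $\Phi|_E$, are integrals of functions that we can evaluate from the tables. Cut the domains at the endpoints of the intervals $Y$ and of the pieces of the tables, and at their images or preimages under the $H_J$. By Koebe, after subdividing into polynomially many further parts, each integrand is holomorphic with a moderate bound on a disc of radius twice the length of its part. So Gaussian quadrature gives any polynomial number of digits in polynomial time. The cutting points can be computed to any polynomial number of digits as well, and the integrands have moderate bounds, so errors in these points are negligible.

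All the bounds are independent of $a$. This proves the Main Theorem. \qed

\begin{proof}[Proof of the corollaries]
The machine makes queries of polynomial precision only. If $a$ and $a'$ are close enough, they have oracles which agree on all such queries. This proves Corollary~\ref{digits}. Corollary~\ref{physical} is immediate; for its second claim take $N=2^{C'n}$, with $C'$ depending on $a$.

For Corollary~\ref{cesaro}, let $N\ge2$. It suffices to integrate $O(1/\epsilon)$ tent functions, of height $1$ and width about $\epsilon$, with an error $O(\epsilon^3)$. By Jackson's theorem we may replace them with polynomials of degree polynomial in $1/\epsilon$. We then use Karamata's device. Take a function on $[0,1]$ with Lipschitz constant $O(\epsilon^{-3})$ which is bounded by $4$, vanishes on $[0,s^N]$, and equals $1/z$ on $[s^N+\epsilon^3,1]$. Approximate it within $\epsilon^3$ by a polynomial $\sum_{r\ge1}c_rz^{r-1}$. Its degree and the bit lengths of its coefficients are polynomial in $1/\epsilon$. Then
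\[
\frac1N\sum_{t\ge0}\Big|\sum_rc_rs^{rt}-\mathbf 1_{t<N}\Big|=O(\epsilon^3).
\]
Thus $\nu_{a,N}$ is within $O(\epsilon^3)$, in total variation, of $\sum_rc_r(N_r/N)\,\mu_{a,N_r}$, where $N_r=1/(1-s^r)$. The Main Theorem applies to each term.
\end{proof}

\section{Conclusion}\label{conclusion}

In the logistic family, the belief that climate is easier to predict than weather is correct for every parameter, and by an exponential margin. The examples of \cite{RY25} are non-computable because no algorithm can tell which horizon is long enough. Any given horizon is within reach.

This depends on the dimension being one. Consider the quadratic map
\[
(x,y)\mapsto\Big((1-\epsilon)\,x\,(\tfrac12+y-x)+\tfrac\epsilon2,\ \ y+\tfrac{1-y}N\Big)
\]
of $[0,\frac12]\times[0,1]$, with $N$ large and initial conditions uniformly distributed in the part $y\le0.1$. If $\epsilon=0$, then $x$ is at most the product of the past values of $\frac12+y$. It is therefore below $e^{-0.04N}$ while $0.6\le y\le0.65$. If $\epsilon=e^{-N/1000}$, then $x\ge\epsilon/2$ after the first step. During the more than $0.1N$ steps with $0.55\le y\le0.6$, it grows by a factor of at least $1.02$ per step until it reaches $0.02$, and it stays above that value afterwards. The strip $0.6\le y\le0.65$ carries a definite share of both averages with horizon $N$, so these averages are a definite distance apart. For quadratic maps of the plane, an algorithm may thus have to read a number of digits proportional to $N$.

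Our polynomial has not been optimized, and we make no claim that the algorithm is practical as it stands. Two questions remain open. Can the equally weighted averages $\nu_{a,N}$ also be computed to $n$ digits in time polynomial in $n$ and $\log N$? And does the Main Theorem hold for interval polynomials with several critical points?

\begin{thebibliography}{BKNS96}

\bibitem[AM05]{AM} A. Avila and C. G. Moreira. Statistical properties of unimodal maps: the quadratic family. \emph{Ann. of Math.}, 161:831--881, 2005.

\bibitem[Bra06]{Br} M. Braverman. Parabolic Julia sets are polynomial time computable. \emph{Nonlinearity}, 19:1383--1401, 2006.

\bibitem[BGR12]{BGR} M. Braverman, A. Grigo, and C. Rojas. Noise vs computational intractability in dynamics. In \emph{Proceedings of ITCS 2012}, pages 128--141.

\bibitem[BY08]{BY} M. Braverman and M. Yampolsky. \emph{Computability of Julia sets}. Springer, 2008.

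\bibitem[Bru98]{Bru} H. Bruin. Topological conditions for the existence of absorbing Cantor sets. \emph{Trans. Amer. Math. Soc.}, 350:2229--2263, 1998.

\bibitem[BKNS96]{BKNS} H. Bruin, G. Keller, T. Nowicki, and S. van Strien. Wild Cantor attractors exist. \emph{Ann. of Math.}, 143:97--130, 1996.

\bibitem[DY16]{DY} A. Dudko and M. Yampolsky. Poly-time computability of the Feigenbaum Julia set. \emph{Ergodic Theory Dynam. Systems}, 36:2441--2462, 2016.

\bibitem[GN14]{GN} S. Galatolo and I. Nisoli. An elementary approach to rigorous approximation of invariant measures. \emph{SIAM J. Appl. Dyn. Syst.}, 13:958--985, 2014.

\bibitem[Hof80]{Ho} F. Hofbauer. The topological entropy of the transformation $x\mapsto ax(1-x)$. \emph{Monatsh. Math.}, 90:117--141, 1980.

\bibitem[HK90]{HK} F. Hofbauer and G. Keller. Quadratic maps without asymptotic measure. \emph{Comm. Math. Phys.}, 127:319--337, 1990.

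\bibitem[KN92]{KN} G. Keller and T. Nowicki. Spectral theory, zeta functions and the distribution of periodic points for Collet--Eckmann maps. \emph{Comm. Math. Phys.}, 149:31--69, 1992.

\bibitem[KWW26]{KWW} A. Korepanov, Y. Wei, and C. Wormell. Rigorous and effective numerics for Liverani--Saussol--Vaienti maps. arXiv:2610.01879, 2026.

\bibitem[Mar94]{Ma} M. Martens. Distortion results and invariant Cantor sets of unimodal maps. \emph{Ergodic Theory Dynam. Systems}, 14:331--349, 1994.

\bibitem[RY19]{RY19} C. Rojas and M. Yampolsky. Computational intractability of attractors in the real quadratic family. \emph{Adv. Math.}, 349:941--958, 2019.

\bibitem[RY20]{RY20} C. Rojas and M. Yampolsky. How to lose at Monte Carlo: a simple dynamical system whose typical statistical behavior is non-computable. In \emph{Proceedings of STOC 2020}.

\bibitem[RY25]{RY25} C. Rojas and M. Yampolsky. Ulam meets Turing: constructing quadratic maps with non-computable SRB measures. arXiv:2501.00006, 2025.

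\bibitem[RY26]{RY26} C. Rojas and M. Yampolsky. The computational capacity of the Logistic family. arXiv:2611.03028, 2026.

\bibitem[Wor19]{Wo} C. Wormell. Spectral Galerkin methods for transfer operators in uniformly expanding dynamics. \emph{Numer. Math.}, 142:421--463, 2019.

\bibitem[You92]{Yo} L.-S. Young. Decay of correlations for certain quadratic maps. \emph{Comm. Math. Phys.}, 146:123--138, 1992.

\end{thebibliography}

\end{document}
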